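# A short proof of the universality of the stochastic Airy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnapur, Rider and Virág proved that the Jacobi matrix of a β-ensemble with a uniformly convex polynomial potential converges, at the spectral edge, to the stochastic Airy operator. We give a short proof of the full theorem: all β > 0, the untruncated matrix, and almost sure convergence of eigenvalues, eigenvectors and resolvents. One integration by parts formula gives both the drift and the white noise. The boundary condition is read off from the spectral weights.

## 1. Introduction

### 1.1 The theorem

Fix $\beta>0$ and a real polynomial $V$ of degree $d$ with $V''\ge\kappa>0$. Let $(\lambda_1,\dots,\lambda_n)$ have density proportional to
$$e^{-n\beta\sum_j V(\lambda_j)}\prod_{i<j}|\lambda_i-\lambda_j|^\beta ,$$
and let $(q_1^2,\dots,q_n^2)$ be an independent Dirichlet$(\beta/2,\dots,\beta/2)$ vector, with $q_j>0$. Let $T_n$ be the Jacobi matrix whose spectral measure at the first coordinate vector is $\sum_j q_j^2\delta_{\lambda_j}$. Its eigenvalues are the $\lambda_j$, and the first coordinates of its unit eigenvectors are $\pm q_j$.

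Write $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$, and put
$$F(a,b)=\langle V(a+2b\cos\theta)\rangle .$$
For $s>0$, let $(a(s),b(s))$ minimize $F(a,b)-s\log b$ over $\mathbb R\times(0,\infty)$. Set
$$\mathcal E=a(1)+2b(1),\qquad \tau=(a+2b)'(1),\qquad \gamma=b(1)^{-1/3}\tau^{-2/3},\qquad m=\big(b(1)\,n/\tau\big)^{1/3}.$$
Lemma 3 shows that these are well defined and that $\tau>0$. They are the constants of [KRV], where $(a^\dagger(x),b^\dagger(x))=(a(1-x),b(1-x))$ and $m=(\vartheta n)^{1/3}$.

Embed $\mathbb R^n$ in $L^2(\mathbb R_+)$ by $e_k=\sqrt m\,\mathbf 1_{[(k-1)/m,\,k/m]}$, and let $\Pi_n$ be the orthogonal projection onto this subspace. Define
$$H_n=\gamma n^{2/3}(\mathcal E-T_n),\qquad \mathrm{SAO}_\beta=-\frac{d^2}{dx^2}+x+\sigma W'(x),\qquad \sigma=\frac2{\sqrt\beta}.$$
Here $W$ is a standard Brownian motion and the boundary condition at $0$ is Dirichlet (see Section 2.1). Let $(\Lambda_{n,j},u_{n,j})$ and $(\Lambda_j,f_j)$ be the increasing eigenvalues and unit eigenvectors of $H_n$ and $\mathrm{SAO}_\beta$.

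**Theorem 1** ([KRV, Theorem 1]). *The matrices $T_n$ and $W$ can be coupled so that almost surely, for every $j$ and with suitable signs of the eigenvectors,*
$$\Lambda_{n,j}\to\Lambda_j,\qquad u_{n,j}\to f_j\ \text{ in }L^2(\mathbb R_+),$$
*and $(H_n-\zeta)^{-1}\Pi_n\to(\mathrm{SAO}_\beta-\zeta)^{-1}$ in operator norm for every nonreal $\zeta$.*

### 1.2 Previous results

For quadratic $V$, the entries of $T_n$ are independent [DE]. In that case the limit was predicted by Edelman and Sutton [ES] and proved by Ramírez, Rider and Virág [RRV]. The general case is due to Krishnapur, Rider and Virág [KRV].

Rider and Waters [RW] adapted the method of [KRV] to the hard edge for $\beta\ge1$, and streamlined its estimates on minimizers. For the potentials of Theorem 1, Kwak [K] recently obtained a coupling with a sharp Hilbert–Schmidt rate for a compression of the inverse. His argument couples a conditional Gaussian field to Brownian increments and uses weighted resolvent estimates. We know of no other proofs of operator convergence for these potentials.

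Universality of the edge eigenvalues alone is known for wider classes of potentials. See Deift and Gioev [DG] for $\beta=1,2,4$; Bourgade, Erdős and Yau [BEY]; Bekerman, Figalli and Guionnet [BFG]; and Bourgade and Huang [BH] for rational $\beta$. We use none of these results.

### 1.3 What is new

The contribution is the proof. We claim no rate and no wider class of potentials. Four short arguments replace the main steps of [KRV], whose sections are numbered here as in the arXiv version.

| Task | In [KRV] | Here |
|---|---|---|
| Bound the entries, including for $\beta<1$ | Conditioning and blockwise estimates (§§8–9) | One global concentration bound, after a convex change of variables (Lemma 4) |
| Find the drift | Conditional minimizers and their dependence on boundary data (§§5–7) | The means solve one banded linear system (Proposition 5) |
| Find the noise | Total variation approximation by Gaussian mixtures, and inverse Hessian asymptotics (§§9, 11) | Integration by parts along one explicit vector field (Proposition 6) |
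| Find the boundary condition | The equilibrium measure, zeros of Legendre polynomials, and the spiked limit theorem of [BV] (§§10, 12) | Every eigenvector starts small, because the $q_j$ are small (Lemma 7) |

From [KRV] we keep the matrix model, its convexity, and the profile $(a(s),b(s))$ with its Hessian identity. All are derived below. Testing an explicit profile in the gradient of the energy is also done in [RW]. The last step follows the variational scheme of [RRV], but we prove it directly and do not quote their convergence criterion.

### 1.4 What we quote

We use textbook tools (Kolmogorov's continuity criterion, Skorokhod representation, the min–max principle) and two further facts.

**Fact A** ([DE]). *For $V(x)=x^2/4$, the entries of $\sqrt{n\beta}\,T_n$ on and above the diagonal are independent. The diagonal entries are $N(0,2)$, and the $k$th off-diagonal entry is $\chi_{\beta(n-k)}$.*

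**Fact B.** *Let a probability measure on an open convex subset of $\mathbb R^N$ have density proportional to $e^{-|y|^2/2-\Psi(y)-\omega(y)}$, with $\Psi$ convex and $|\omega|\le K$. Then every 1-Lipschitz function $G$ satisfies $\mathbb P(|G-\mathbb EG|>t)\le2e^{-ct^2}$, where $c>0$ depends only on $K$.*

Fact B combines the Bakry–Émery logarithmic Sobolev inequality, the Holley–Stroock perturbation lemma and Herbst's argument. See [L, §5.1], and [BL, §3] for convex domains and nonsmooth $\Psi$.

Throughout, $n$ is large, and $c,C$ denote positive constants independent of $n$ and of matrix indices. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2(\mathbb R_+)$ norm.

## 2. Preliminaries

### 2.1 The limit operator

Let $\mathcal D$ be the Hilbert space of locally absolutely continuous $f$ with $f(0)=0$ and
$$\|f\|_*^2=\int_0^\infty \big(f'^2+(1+x)f^2\big)\,dx<\infty .$$
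The space $C_c^\infty(0,\infty)$ is dense in $\mathcal D$. By Arzelà–Ascoli and the growth of the weight, every bounded sequence in $\mathcal D$ has a subsequence that converges weakly in $\mathcal D$, locally uniformly, and in $L^2$.

For measurable $z:\mathbb R_+\to\mathbb R$ with $z(0)=0$, and compactly supported $f\in\mathcal D$, put
$$[z]=\sup_{j=0,1,2,\dots}(1+j)^{-1/4}\sup_{j\le x\le j+1}|z(x)-z(j)|,\qquad N_z(f)=-\int_0^\infty z\,(f^2)'\,dx .$$

**Lemma 2.** $\ |N_z(f)|\le5\,[z]\,\|f\|_*^{3/2}\|f\|^{1/2}$.

*Proof.* With $g=f^2$, summation by parts gives
$$N_z(f)=\sum_{j\ge0}\Big(g(j+1)\big(z(j+1)-z(j)\big)-\int_j^{j+1}\big(z-z(j)\big)g'\Big).$$
Since $g(j+1)\le\int_j^{j+1}(g+|g'|)$, we obtain
$$|N_z(f)|\le[z]\int(1+x)^{1/4}|f|\,(|f|+4|f'|)\le5\,[z]\,\|(1+x)^{1/4}f\|\,\|f\|_* .$$
Finally, $\|(1+x)^{1/4}f\|^2\le\|f\|_*\|f\|$ by Cauchy–Schwarz. ∎

So if $[z]<\infty$, then $N_z$ extends to a bounded quadratic form on $\mathcal D$ that obeys the same inequality. Almost surely $[W]<\infty$. As in [RRV], $\mathrm{SAO}_\beta$ is the operator of the form
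$$Q(f)=\int_0^\infty(f'^2+xf^2)\,dx+N_{\sigma W}(f),\qquad f\in\mathcal D .$$
By Lemma 2, $Q$ is closed and bounded below. Since $\mathcal D$ embeds compactly in $L^2$, there is an orthonormal eigenbasis $(f_j)$, and $\Lambda_j\to\infty$.

The eigenvalues are simple. Indeed, if $f$ is an eigenfunction with eigenvalue $\Lambda$, then $f$ and $h=f'-\sigma Wf$ solve
$$f'=\sigma Wf+h,\qquad h'=(x-\Lambda-\sigma^2W^2)f-\sigma Wh .$$
This linear system has continuous coefficients and $f(0)=0$, so $h(0)$ determines $f$.

### 2.2 The matrix model

For $y=(a_1,b_1,a_2,\dots,b_{n-1},a_n)$, let $T(y)$ be the symmetric tridiagonal matrix with diagonal $(a_k)$ and off-diagonal $(b_k)$. Put
$$U(y)=\operatorname{tr}V(T(y)),\qquad s_k=\max(1-k/n,\,0).$$
Write $T_n=T(Y)$ with $Y=(A_1,B_1,\dots,A_n)$. The law of $T_n$ is the law in Fact A reweighted by $\exp(-n\beta\sum_j(V(\lambda_j)-\lambda_j^2/4))$. Hence $Y$ has density proportional to
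$$e^{-n\beta U(y)}\prod_{k=1}^{n-1}b_k^{\,n\beta s_k-1}\qquad\text{on }\{b_1,\dots,b_{n-1}>0\}. \tag{1}$$
We use three properties of this density.

**Convexity.** If $V_0$ is convex and $T$ is symmetric, Jensen's inequality shows that $\operatorname{tr}V_0(T)$ is the maximum of $\sum_iV_0(v_i\cdot Tv_i)$ over orthonormal bases $(v_i)$. It is therefore convex in $T$. Taking $V_0(x)=V(x)-\kappa x^2/2$ and using $\operatorname{tr}T(y)^2=|y|^2+\sum b_k^2$, we find that $U(y)-\kappa|y|^2/2$ is convex on $\mathbb R^{2n-1}$.

This function is also even in each $b_k$, because changing the sign of $b_k$ conjugates $T(y)$ by a diagonal matrix. So it is nondecreasing in each $b_k\ge0$. In particular,
$$\operatorname{Hess}U\ge\kappa,\qquad b_k\,\partial_{b_k}U\ge\kappa b_k^2. \tag{2}$$

**Locality.** We have $\partial_{a_k}U=V'(T)_{kk}$ and $\partial_{b_k}U=2V'(T)_{k,k+1}$. These are sums over paths of length less than $d$ that start at $k$. They are thus polynomials, of bounded degree and with bounded coefficients, in the entries whose index is within $d$ of $k$.

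Suppose that no such path meets an end of the matrix, and that these entries all equal $a$ and $b$ respectively. The doubly infinite constant matrix has Fourier symbol $a+2b\cos\theta$, so
$$\partial_{a_k}U=F_a(a,b),\qquad\partial_{b_k}U=F_b(a,b). \tag{3}$$

**Integration by parts.** For smooth bounded $G$ with bounded gradient,
$$n\beta\,\mathbb E\big[G\,\partial_{a_k}U\big]=\mathbb E\big[\partial_{a_k}G\big],\qquad n\beta\,\mathbb E\big[G\,(B_k\partial_{b_k}U-s_k)\big]=\mathbb E\big[B_k\partial_{b_k}G\big]. \tag{4}$$
There is no boundary term for any $\beta>0$, because $b_k^{\,n\beta s_k}$ vanishes at $0$. With $G=1$, these are averaged versions of the Freud, or string, equations for orthogonal polynomials.

### 2.3 The profile

**Lemma 3.** *The minimizer $(a(s),b(s))$ exists, is unique, and is smooth for $s>0$. It extends continuously to $s=0$, with $b(0)=0$. For $s,t\in(0,1]$,*
$$b(s)\ge c\sqrt s,\qquad(a+2b)'(s)\ge c,\qquad|a(s)-a(t)|+|b(s)-b(t)|\le C\,|\sqrt s-\sqrt t|.$$
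*The Hessian $M(s)$ of $F-s\log b$ at the minimizer satisfies*
$$M(s)\binom21=\frac1{b\,(a+2b)'}\binom12. \tag{5}$$

*Proof.* Since $\operatorname{Hess}F\ge\kappa$, there is a unique minimizer, and the implicit function theorem makes it smooth in $s$. It solves $F_a=0$ and $bF_b=s$. Integration by parts in $\theta$ turns the second equation into
$$s=4b^2\langle V''\sin^2\theta\rangle,$$
where $V''$ is evaluated at $a+2b\cos\theta$. Thus $b\le C\sqrt s$. The equation $F_a=0$ puts the zero of $V'$ in $[a-2b,a+2b]$, so $a$ is bounded for $s\le1$. The same display then gives $b\ge c\sqrt s$.

Let $p_0=\langle V''\rangle$ and $p_1=\langle V''\cos\theta\rangle$. The display also shows that $F_{bb}+s/b^2=4p_0$. Differentiating the equations for the minimizer in $s$, we get
$$M=\begin{pmatrix}p_0&2p_1\\2p_1&4p_0\end{pmatrix},\qquad M\binom{a'}{b'}=\binom0{1/b}.$$
As $M\ge\kappa$, we have $|a'|+|b'|\le C/\sqrt s$. This gives the modulus of continuity and the extension to $0$.

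Next, $M\binom21=\mu\binom12$ with $\mu=2(p_0+p_1)\in[2\kappa,C]$. Taking the inner product with $(a',b')$ gives $\mu\,(a+2b)'=1/b$. This proves (5) and the lower bound on $(a+2b)'$. ∎

Since $k(n-k+1)\ge n$ for $1\le k\le n$, the lemma implies
$$|a(s_j)-a(s_k)|+|b(s_j)-b(s_k)|\le\frac C{\sqrt{n(n-k+1)}}\le C\frac{\sqrt k}n\qquad\text{for }|j-k|\le d. \tag{6}$$

**Normalization.** Replace $V(x)$ by $V(a(1)+b(1)x)$ and $T_n$ by $(T_n-a(1))/b(1)$. This divides $\tau$ by $b(1)$ and leaves $m$ and $H_n$ unchanged. From now on, therefore,
$$a(1)=0,\qquad b(1)=1,\qquad m^3=n/\tau,\qquad H_n=m^2(2-T_n).$$

## 3. Concentration

Let $\bar y=(\bar a_1,\bar b_1,\dots,\bar a_n)=\mathbb EY$. For a random variable $X$, write $\delta X=X-\mathbb EX$.

**Lemma 4.** *For every unit vector $\ell$, we have $\mathbb P(|\ell\cdot\delta Y|>t)\le2e^{-cnt^2}$. Hence $\|\ell\cdot\delta Y\|_{L^p}\le C_p\,n^{-1/2}$ for every $p<\infty$.*

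*Proof.* Put $\alpha_k=\beta(n-k)$. By Section 2.2, the vector $\sqrt{n\beta\kappa}\,Y$ has density proportional to
$$e^{-|y|^2/2-\Psi(y)}\prod_kb_k^{\alpha_k-1},$$
where $\Psi$ is convex and nondecreasing in each $b_k$. The factors with $\alpha_k\ge1$ are log-concave. For $\beta\ge1$, Fact B therefore applies at once.

For $\beta<1$, fewer than $1/\beta$ indices have $\alpha=\alpha_k<1$. For each of them, substitute $b_k=g(t)$, where
$$g(t)=t^{1/\alpha}\quad(0<t\le1),\qquad g(t)=1+(t-1)/\alpha\quad(t\ge1).$$
The map $g$ is convex and $(1/\beta)$-Lipschitz. Since $\Psi$ is nondecreasing in $b_k$, it remains convex in the new variables.

The factor $b_k^{\alpha-1}e^{-b_k^2/2}\,db_k$ becomes $\alpha^{-1}e^{-h(t)}\,dt$, with
$$h=g^2/2+(1-\alpha)\max(\log g,0).$$
We have $h(1)=1/2$ and $h'(1+)\ge1$. For $t>1$,
$$h''=\alpha^{-2}\big(1-(1-\alpha)g^{-2}\big)\ge1.$$
So $(h(t)-t^2/2)\mathbf 1_{t>1}$ is convex, while $|h(t)-t^2/2|\le1/2$ on $(0,1]$. Thus Fact B applies in the new variables with $K=1/(2\beta)$. In those variables, $\sqrt{n\beta\kappa}\,\ell\cdot Y$ is $(1/\beta)$-Lipschitz. ∎

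Each $q_j^2$ has the Beta$(\beta/2,(n-1)\beta/2)$ law, so $\mathbb E q_j^{2p}\le C_pn^{-p}$ for every positive integer $p$. By this bound with $p=15$, Lemma 4 and a union bound, the event
$$\max_i|\delta Y_i|\le n^{-2/5},\qquad\max_jq_j\le n^{-2/5} \tag{7}$$
fails with probability $O(n^{-2})$.

## 4. The means

**Proposition 5.** *We have $\bar b_k\ge c$ for $k\le n/2$. For all $k$,*
$$|\bar a_k-a(s_k)|,\ \ |\bar b_k-b(s_k)|\ \le\ C\Big(e^{-ck}+\frac{\sqrt k}n\Big).$$

*Proof.* **Step 1: the means are bounded.** By (2) and (4) with $G=1$, we have $\kappa\,\mathbb EB_k^2\le s_k\le1$.

Let $K=|\bar a_j|=\max_k|\bar a_k|$. Every monomial of $V'(T)_{jj}-V'(a_j)$ has degree at most $d-2$ in the diagonal entries. So (4), Lemma 4 and Hölder's inequality give
$$0=\mathbb E\,V'(T_n)_{jj}=V'(\bar a_j)+O\big((1+K)^{d-2}\big).$$
Since $V'$ has degree $d-1$, this forces $K\le C$.

**Step 2: the means almost solve the string equations.** Let $P$ be a polynomial in boundedly many entries, with bounded degree and coefficients. Taylor's formula, Step 1 and Lemma 4 give
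$$P(Y)=P(\bar y)+\nabla P(\bar y)\cdot\delta Y+O_{L^1}(1/n). \tag{8}$$
Taking expectations and using (4) with $G=1$, we get
$$\partial_{a_k}U(\bar y)=O(1/n),\qquad\bar s_k:=\bar b_k\,\partial_{b_k}U(\bar y)=s_k+O(1/n).$$
As $\partial_{b_k}U(\bar y)$ is bounded, $\bar b_k\ge c$ for $k\le n/2$.

By (2), $\bar s_k\ge0$. Hence the function
$$\Phi(y)=U(y)-\sum_{k<n}\bar s_k\log b_k$$
has Hessian at least $\kappa$. Every coordinate of $\nabla\Phi(\bar y)$ is $O(1/n)$.

**Step 3: the profile almost solves them too.** Let $y^\circ$ have entries $a(s_k)$ and $b(s_k)$. Because $b(s_n)=0$, the matrix $T(y^\circ)$ is a direct summand of the semi-infinite matrix with these entries. So the lower end of the matrix can be ignored in (3). For $k>d$, (3) and (6) give
$$\partial_{a_k}U(y^\circ)=O(\sqrt k/n),\qquad\partial_{b_k}U(y^\circ)=\frac{s_k}{b(s_k)}+O(\sqrt k/n).$$
For $k<n$, we also have
$$\frac{|\bar s_k-s_k|}{b(s_k)}\le\frac C{\sqrt{n(n-k)}}\le C\frac{\sqrt k}n.$$
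For $k\le d$, the derivatives of $\Phi$ at $y^\circ$ are bounded. Therefore $\eta=\nabla\Phi(\bar y)-\nabla\Phi(y^\circ)$ satisfies
$$|\eta_i|\le C\big(\mathbf 1_{i\le2d}+\sqrt i/n\big),\qquad1\le i\le2n-1.$$

**Step 4: comparison.** Put $\xi=\bar y-y^\circ$. Then
$$\Gamma\xi=\eta,\qquad\text{where }\ \Gamma=\int_0^1\operatorname{Hess}\Phi(y^\circ+t\xi)\,dt\ \ge\kappa .$$
The symmetric matrix $\Gamma$ has bounded bandwidth. Its off-diagonal entries are bounded, since the logarithms contribute only to the diagonal.

We use the exponential weights of Combes and Thomas [CT]. Fix an index $l$, let $w_i=e^{-\varepsilon|i-l|}$ with $0<\varepsilon\le1$, and write $w\xi$ for the coordinatewise product. Within the band, $(w_i-w_j)^2\le C\varepsilon^2w_iw_j$. Hence
$$(w\xi)\cdot(w\eta)=(w\xi)\cdot\Gamma(w\xi)+\frac12\sum_{i\ne j}\Gamma_{ij}\xi_i\xi_j(w_i-w_j)^2\ge(\kappa-C\varepsilon^2)\,|w\xi|^2 .$$
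Fix $\varepsilon$ with $C\varepsilon^2\le\kappa/2$. Then
$$|\xi_l|\le|w\xi|\le\frac2\kappa|w\eta|\le C\big(e^{-\varepsilon l}+\sqrt l/n\big).\qquad∎$$

## 5. The noise

Let $R_k=A_k+B_k+B_{k-1}$ be the row sums of $T_n$, with $B_0=B_n=0$. Define
$$Z_n(x)=-m\sum_{k\le\min(mx,\,n)}\delta R_k .$$
Let $\tilde Z_n$ agree with $Z_n$ at the points $k/m$ and be linear in between. On the event (7),
$$\sup_x|Z_n(x)-\tilde Z_n(x)|\le3mn^{-2/5}\to0. \tag{9}$$

Let $\mathcal B$ be the space of continuous $z$ with $z(0)=0$ for which the $j$th term in the definition of $[z]$ tends to $0$. With the norm $[\,\cdot\,]$, it is a separable Banach space.

**Proposition 6.** *$\tilde Z_n$ converges in law to $\sigma W$ in $\mathcal B$.*

*Proof.* **Tightness.** An increment $\tilde Z_n(x)-\tilde Z_n(x')$ has the form $\pm m\sum_kt_k\,\delta R_k$, with $0\le t_k\le1$ and $\sum t_k\le m|x-x'|$. Since $m^3=n/\tau$, Lemma 4 gives
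$$\mathbb E\,|\tilde Z_n(x)-\tilde Z_n(x')|^8\le C|x-x'|^4 .$$
By Kolmogorov's criterion [RY, Theorem I.2.1], the $\frac14$-Hölder seminorm $h_{n,j}$ of $\tilde Z_n$ on $[j,j+1]$ satisfies $\mathbb Eh_{n,j}^8\le C$. So, with probability at least $1-CK^{-8}$,
$$h_{n,j}\le K(1+j)^{1/5}\quad\text{for all }j.$$
By Arzelà–Ascoli, these inequalities define a compact subset of $\mathcal B$. The same argument shows that $W\in\mathcal B$ almost surely.

**Identification of the limit.** The functionals $z\mapsto\int\varphi'z$, for $\varphi\in C_c^\infty(0,\infty)$, are continuous, form a linear space, and separate the points of $\mathcal B$. Their laws therefore determine a law on $\mathcal B$. Fix $\varphi$ and put $\varphi_k=\varphi(k/m)$. By (9), it suffices to show that
$$S=\int\varphi'Z_n=m\sum_k\big(\varphi_k\,\delta A_k+(\varphi_k+\varphi_{k+1})\,\delta B_k\big)$$
converges in law to $N(0,\sigma^2\|\varphi\|^2)$. We use the characteristic function form of Stein's method [S].

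Guided by the vector $(2,1)$ in (5), set
$$D=\sum_k\varphi_k\,(2\partial_{a_k}+b_k\partial_{b_k}),\qquad P_k=2\partial_{a_k}U+b_k\partial_{b_k}U-s_k .$$
By (4), we have $\mathbb EP_k=0$ and
$$\mathbb E\Big[e^{itS}\,m\sum_k\varphi_kP_k\Big]=\frac{itm}{n\beta}\,\mathbb E\big[e^{itS}DS\big]. \tag{10}$$

Only indices with $cm\le k\le Cm$ occur. For these, $P_k+s_k$ is the shift by $k$ of one fixed polynomial. Also, by Proposition 5, the means $(\bar a_j,\bar b_j)$ with $|j-k|\le d$ equal $(0,1)+O(m/n)$. So (8) and Lemma 4 give
$$P_k=\sum_{|j|\le d}\big(\mu_j\,\delta A_{k+j}+\nu_j\,\delta B_{k+j}\big)+O_{L^1}(1/n),$$
where $\mu_j,\nu_j$ are the partial derivatives of the fixed polynomial at the constant configuration $(0,1)$.

By (3), that polynomial equals $2F_a+bF_b$ on constant configurations. Using $F_b(0,1)=1$ and (5), we get
$$\binom{\sum_j\mu_j}{\sum_j\nu_j}=\nabla(2F_a+bF_b)(0,1)=M(1)\binom21=\frac1\tau\binom12 .$$
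Now $\varphi_{k+j}=\varphi_k+O(1/m)$. It follows that $m\sum_k\varphi_kP_k-S/\tau$ is the sum of two terms:

- an error of size $O_{L^1}(m^2/n)$;
- a linear function of $\delta Y$ with $O(m)$ nonzero coefficients, each $O(1)$. By Lemma 4, this is $O_{L^1}(\sqrt{m/n})$.

Both tend to $0$. On the right side of (10), we have
$$m^{-2}DS=\frac1m\sum_k\varphi_k\big(2\varphi_k+B_k(\varphi_k+\varphi_{k+1})\big)\to4\|\varphi\|^2\quad\text{in }L^1 .$$

Let $\psi_n(t)=\mathbb Ee^{itS}$. Since $m^3/n=1/\tau$ and $\sigma^2=4/\beta$, equation (10) becomes
$$\psi_n'(t)=i\,\mathbb E[Se^{itS}]=-\sigma^2\|\varphi\|^2\,t\,\psi_n(t)+o(1),$$
locally uniformly in $t$. As $\psi_n(0)=1$, we conclude that $\psi_n(t)\to e^{-\sigma^2\|\varphi\|^2t^2/2}$. ∎

## 6. Proof of Theorem 1

### 6.1 The coupling

By Proposition 6 and Skorokhod's theorem, we can realize the $\tilde Z_n$ and $W$ on one probability space so that $[\tilde Z_n-\sigma W]\to0$ almost surely. Sample each $T_n$ from its conditional law given $\tilde Z_n$. By Borel–Cantelli, (7) holds almost surely for all large $n$. Then (9) gives
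$$[Z_n-\sigma W]\to0. \tag{11}$$

Fix such an outcome. The rest of the proof is deterministic, and constants may depend on the outcome. Put
$$L=\lfloor\sqrt{\log n}\rfloor,\qquad\rho_k=m^2\big(2-a(s_k)-2b(s_k)\big),\qquad Q_n(v)=v\cdot H_nv .$$
By (7), Lemma 3 and Proposition 5, the entries of $T_n$ are bounded, and
$$B_k\ge c\quad(1\le k\le n/2),\qquad\rho_k\ge ck/m\quad(1\le k\le n). \tag{12}$$
Moreover, for each fixed $r>0$,
$$B_k\to1\quad\text{and}\quad\rho_k-k/m\to0,\qquad\text{uniformly for }L\le k\le rm+1. \tag{13}$$

### 6.2 The boundary condition

The first few entries of $T_n$ need not be close to $(0,1)$. The next lemma shows that they do not matter.

**Lemma 7.** *Let $u$ be any unit eigenvector of $H_n$, with eigenvalue $\Lambda$. Let $v$ be $u$ with its first $L$ coordinates set to zero. Then $|u-v|=o(1/m)$ and $Q_n(v)=\Lambda+o(1)$, uniformly in $u$.*

*Proof.* We have $T_nu=\lambda u$ with $|\lambda|\le C$. Also $|u_1|$ is one of the $q_j$, so $|u_1|\le n^{-2/5}$. The recurrence
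$$B_ku_{k+1}=(\lambda-A_k)u_k-B_{k-1}u_{k-1}$$
and (12) give $|u_k|\le C^kn^{-2/5}$ for $k\le L$. Thus $w=u-v$ satisfies $|w|\le n^{-2/5+o(1)}=o(1/m)$. Since $H_n$ has norm at most $Cm^2$,
$$Q_n(v)=\Lambda-2\Lambda|w|^2+Q_n(w)=\Lambda+o(1).\qquad∎$$

### 6.3 Convergence of the forms

Let $\mathcal V_n=\{v\in\mathbb R^n:v_1=\dots=v_L=0\}$.

**Lemma 8.**

*(i) Let $\varphi\in C_c^\infty(0,\infty)$ and $v^n_k=m^{-1/2}\varphi(k/m)$. Then $|v^n|\to\|\varphi\|$ and $Q_n(v^n)\to Q(\varphi)$.*

*(ii) Suppose that, along a sequence of $n$, we have $v^n\in\mathcal V_n$, $|v^n|\le1$ and $Q_n(v^n)\le C$. Then along a subsequence, $v^n$ converges in $L^2$ to some $g\in\mathcal D$, and $Q(g)\le\liminf Q_n(v^n)$.*

*Proof.* For $v\in\mathcal V_n$, let $\hat v\in\mathcal D$ be the piecewise linear function with $\hat v(k/m)=\sqrt m\,v_k$, where $v_k=0$ for $k=0$ and $k>n$. Then
$$\|\hat v'\|^2=m^2\sum_k(v_{k+1}-v_k)^2,\qquad\|\hat v\|\le|v|,\qquad\|\hat v-v\|\le\|\hat v'\|/m .$$
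Define
$$J_n(v)=m^2\sum_{k<n}B_k(v_{k+1}-v_k)^2+\sum_k(1+\rho_k)v_k^2 .$$
We claim that
$$\|\hat v\|_*^2\le C\,J_n(v). \tag{14}$$
By (12), the first sum in $J_n$ controls the terms of $\|\hat v'\|^2$ with $k\le n/2$. The second sum controls those with $k>n/2$, because there $\rho_k\ge cm^2$. It also controls $\int(1+x)\hat v^2\le\sum_k(1+(k+1)/m)v_k^2$. This proves (14).

Next, we have $v\cdot T_nv=\sum_kR_kv_k^2-\sum_kB_k(v_{k+1}-v_k)^2$ and $N_{Z_n}(\hat v)=-m^2\sum_k\delta R_k\,v_k^2$. These give the exact identity
$$Q_n(v)+|v|^2=J_n(v)+N_{Z_n}(\hat v)+m^2\sum_{k>L}\big(a(s_k)+2b(s_k)-\mathbb ER_k\big)v_k^2 .$$
By Proposition 5 and (6), the last bracket is $O(e^{-ck}+\sqrt k/n)$. Cauchy–Schwarz gives $m^2v_k^2\le k\|\hat v'\|^2$, and (12) gives $m^2\sqrt k/n\le C\rho_k/\sqrt k$. So the last term has absolute value at most
$$C\,\|\hat v'\|^2\sum_{k>L}ke^{-ck}+CL^{-1/2}\sum_k\rho_kv_k^2=o(1)\,J_n(v).$$
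By Lemma 2, (11) and (14), replacing $Z_n$ by $\sigma W$ also costs $o(1)J_n(v)$. Writing $N=N_{\sigma W}$, we have shown that
$$Q_n(v)+|v|^2=(1+o(1))\,J_n(v)+N(\hat v),\qquad\text{uniformly in }v\in\mathcal V_n. \tag{15}$$

(i) For large $n$ we have $v^n\in\mathcal V_n$. Also $\hat v^n\to\varphi$ in $\mathcal D$ and $|v^n|\to\|\varphi\|$. By (13), $J_n(v^n)\to\|\varphi\|_*^2$. Now apply (15).

(ii) Lemma 2 and (14) give $|N(\hat v^n)|\le CJ_n(v^n)^{3/4}$. So (15) shows that $J_n(v^n)$ is bounded, and hence so is $\|\hat v^n\|_*$. Along a subsequence, $\hat v^n\to g$ weakly in $\mathcal D$, locally uniformly, and in $L^2$. Then also $v^n\to g$ in $L^2$.

All terms of $J_n$ are nonnegative. Keep those with $k\le rm$, and use (13) and weak lower semicontinuity. This gives
$$\liminf J_n(v^n)\ge\int_0^r\big(g'^2+(1+x)g^2\big)\quad\text{for every }r.$$
Hence $\liminf J_n(v^n)\ge\|g\|_*^2$.

Finally, with $N(\cdot,\cdot)$ the bilinear form of $N$,
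$$N(\hat v^n)-N(g)=N(\hat v^n-g)+2N(\hat v^n-g,\,g).$$
The first term tends to $0$ by Lemma 2 and convergence in $L^2$. The second tends to $0$ by weak convergence. Now (15) gives the claim. ∎

### 6.4 Conclusion

**Upper bound.** On a finite-dimensional subspace of $C_c^\infty(0,\infty)$, the convergence of quadratic forms in Lemma 8(i) is uniform on the unit sphere. Since $C_c^\infty(0,\infty)$ is dense in $\mathcal D$, the min–max principle gives
$$\limsup_n\Lambda_{n,j}\le\Lambda_j\quad\text{for every }j. \tag{16}$$

**Eigenvalues and eigenvectors.** We use induction on $j$. Suppose that $u_{n,i}\to f_i$ for all $i<j$, with suitable signs. By (16) and Lemma 7, we may apply Lemma 8(ii) to the truncations of $u_{n,j}$. So every subsequence has a further subsequence along which $u_{n,j}\to g$ in $L^2$, with $g\in\mathcal D$ and $Q(g)\le\liminf\Lambda_{n,j}$.

The limit $g$ is a unit vector orthogonal to $f_1,\dots,f_{j-1}$. Along this subsequence, therefore,
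$$\Lambda_j\le Q(g)\le\liminf\Lambda_{n,j}\le\limsup\Lambda_{n,j}\le\Lambda_j .$$
Equality holds throughout, and $g=\pm f_j$ because $\Lambda_j$ is simple. The first subsequence was arbitrary, so $\Lambda_{n,j}\to\Lambda_j$. If signs are chosen so that $\int u_{n,j}f_j\ge0$, then also $u_{n,j}\to f_j$.

**Resolvents.** For nonreal $\zeta$,
$$(H_n-\zeta)^{-1}\Pi_n=\sum_{j\le n}\frac{u_{n,j}\otimes u_{n,j}}{\Lambda_{n,j}-\zeta}.$$
Each term converges in norm to the corresponding term for $\mathrm{SAO}_\beta$. Once $\Lambda_{n,l}>|\zeta|$, the sum over $j\ge l$ has norm at most $(\Lambda_{n,l}-|\zeta|)^{-1}$. The same bound holds for $\mathrm{SAO}_\beta$ with $\Lambda_l$ in place of $\Lambda_{n,l}$. Letting $n\to\infty$ and then $l\to\infty$ proves convergence in operator norm. This completes the proof of Theorem 1. ∎

## References

[BEY] P. Bourgade, L. Erdős, H.-T. Yau, Edge universality of beta ensembles, *Comm. Math. Phys.* 332 (2014).

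[BFG] F. Bekerman, A. Figalli, A. Guionnet, Transport maps for β-matrix models and universality, *Comm. Math. Phys.* 338 (2015).

[BH] P. Bourgade, J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617 (2026).

[BL] S. Bobkov, M. Ledoux, From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities, *Geom. Funct. Anal.* 10 (2000).

[BV] A. Bloemendal, B. Virág, Limits of spiked random matrices I, *Probab. Theory Related Fields* 156 (2013).

[CT] J.-M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).

[DE] I. Dumitriu, A. Edelman, Matrix models for beta ensembles, *J. Math. Phys.* 43 (2002).

[DG] P. Deift, D. Gioev, Universality at the edge of the spectrum for unitary, orthogonal, and symplectic ensembles of random matrices, *Comm. Pure Appl. Math.* 60 (2007).

[ES] A. Edelman, B. Sutton, From random matrices to stochastic operators, *J. Stat. Phys.* 127 (2007).

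[K] H.-G. Kwak, Operator limits of random matrices: Edge universality and sharp approximations, arXiv:2610.35808 (2026).

[KRV] M. Krishnapur, B. Rider, B. Virág, Universality of the stochastic Airy operator, *Comm. Pure Appl. Math.* 69 (2016), 145–199; arXiv:1306.4832.

[L] M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.

[RRV] J. Ramírez, B. Rider, B. Virág, Beta ensembles, stochastic Airy spectrum, and a diffusion, *J. Amer. Math. Soc.* 24 (2011).

[RW] B. Rider, P. Waters, Universality of the stochastic Bessel operator, *Probab. Theory Related Fields* 175 (2019); arXiv:1610.01637.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[S] C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, vol. 2, 1972.
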